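\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mE}{\mathfrak{E}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Complex Brownian Motion Representation of the Dyson Model
for All Laguerre--P\'olya Initial Data}
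\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori and Tanemura represented the Dyson model ($\beta=2$), started from
the zeros of a polynomial, by independent complex Brownian motions with a
determinantal weight. We extend this representation to every entire
function of Laguerre--P\'olya class and every bounded path functional that
is local in space. No separation of the zeros is required. The underlying
infinite particle system is constructed for all $\beta>0$ as the pathwise
unique strong solution of a closed system of stochastic differential
equations. It is strong Markov, depends continuously on the initial
function, has an explicit lifetime, and is noncolliding if $\beta\ge1$.
The class of initial data cannot be enlarged: finite systems with a nonempty
limiting initial configuration converge on path space if and only if their
normalized characteristic polynomials converge.

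\medskip
\noindent{\bf AMS Subject classifications:} 60K35, 60H10, 60B20, 60G44, 30D15

\medskip
\noindent{\bf Keywords:} Dyson model, complex Brownian motions,
Laguerre--P\'olya class, pathwise uniqueness, strong Markov property,
noncolliding property
\end{abstract}

\section{Introduction and Results}

Let $\beta>0$ and $\kappa=\beta/2$. Dyson's Brownian motion \cite{Dys62}
with $n$ particles is the ordered solution of
\begin{equation}\label{dyson}
dX_j(t)=dB_j(t)+\kappa\sum_{k\ne j}\frac{dt}{X_j(t)-X_k(t)},
\qquad 1\le j\le n,
\end{equation}
driven by independent standard Brownian motions $B_j$. The case $\beta=2$
is called \emph{the Dyson model}. We use the following facts \cite{CL97}
(see also \cite{GM14}). From any $x_1\le\dots\le x_n$ there is a pathwise
unique strong solution; the functions $1/(X_{j+1}-X_j)$ are almost surely
locally integrable in time; and for $\beta\ge1$ there are no collisions at
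positive times.

Write $\mM$ for the set of locally finite point configurations on $\R$,
multiplicities allowed, with the vague topology, and put
$\langle\varphi,\xi\rangle=\int\varphi\,d\xi$. The law of
$\Xi(t)=\sum_j\delta_{X_j(t)}$ with $\Xi(0)=\xi$ is $\PP_\xi$.
Let $\ii=\sqrt{-1}$. Under $\bP_{\mathbf u}$, let $Z_j=V_j+\ii W_j$ be
independent complex Brownian motions (CBMs) started at $u_j\in\R$, with
standard real and imaginary parts. If $F$ is a functional of $\mM$-valued
paths and $J$ is finite, we abbreviate
$F(V_J)=F(\sum_{j\in J}\delta_{V_j(\cdot)})$. For a simple zero $u$ of an
entire function $f$, set
\[
\Phi_f^u(z)=\frac{f(z)}{(z-u)f'(u)}.
\]
The main theorem of Katori and Tanemura \cite{KT13} is the following
\emph{CBM representation}. If $\beta=2$, $f$ is a polynomial with simple
real zeros $(u_j)_{j\in J}$, $\xi=\sum_j\delta_{u_j}$, and $F$ is a bounded
measurable functional of the path on $[0,T]$, then
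\begin{equation}\label{KT}
\EE_\xi[F(\Xi)]=\bE_{\mathbf u}\Big[F(V_J)
\det_{j,k\in J}\big[\Phi_f^{u_j}(Z_k(T))\big]\Big].
\end{equation}
For infinite $\xi$ they obtained a version for polynomials in linear
statistics, and deduced tightness and the noncolliding property. This
required the conditions of \cite{KT10}, which include a separation condition
and $\sum_{u_j\ne0}|u_j|^{-\alpha}<\infty$ for some $\alpha<2$. Finite
configurations with multiple points are treated in \cite{Kat14}.

The closest later work is that of Assiotis and Li \cite{AL26a}, who take a
Laguerre--P\'olya function as the initial datum. For $\beta=2$ they construct
a determinantal process from every such function and prove convergence of
finite-dimensional distributions. They prove convergence on path space under
a uniform separation condition, by means of the CBM representation, and the
Markov property for two classes of symmetric configurations. For $\beta\ge1$
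they extend Tsai's theory \cite{Tsa16} of the infinite system of stochastic
differential equations (SDEs), which concerns regular configurations of
asymptotically constant density and gives uniqueness among regular paths.
They leave open the problem of finding labeled equations for very dense
configurations and for functions with a Gaussian factor. For the equilibrium
theory see \cite{Osa12}, for the Airy$_\beta$ line ensemble see \cite{HZ24},
and for other evolutions of Laguerre--P\'olya functions see
\cite{AM26,AL26b}.

Here we remove the separation, symmetry and regularity assumptions, and we
solve the problem just mentioned for every $\beta>0$.

The \emph{Laguerre--P\'olya class} $\LP$ consists of the functions
\begin{equation}\label{LP}
f(z)=cz^me^{bz-\gamma z^2/2}\prod_x\Big(1-\frac zx\Big)e^{z/x},
\qquad b\in\R,\quad\gamma\ge0,\quad\sum_x\frac1{x^2}<\infty,
\end{equation}
where $m\ge0$ is an integer and $x$ runs over a finite or infinite sequence
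of nonzero reals. We fix $c\in\C$ by $f(\ii)=1$ and use the topology of
locally uniform convergence. By the theorem of Laguerre and P\'olya
\cite[Chapter VIII]{Lev64}, $\LP$ is the closure of the normalized
polynomials with only real zeros. Let $\xi_f\in\mM$ be the configuration of
zeros of $f$, and put
\[
\gamma_f=\gamma,\qquad T_f=\frac1{\kappa\gamma_f}\in(0,\infty],\qquad
G_f=\frac{f'}f,\qquad q(x)=\frac1{1+x^2}.
\]
With $g=G_f(\ii)$, the identity
$(1+z^2)q(x)/(z-x)=1/(z-x)+(z+x)q(x)$ gives
\begin{equation}\label{Nev}
G_f(z)=\Re g+z\Im g+(1+z^2)\int\frac{q(x)}{z-x}\,\xi_f(dx),
\qquad \gamma_f=-\Im g-\langle q,\xi_f\rangle .
\end{equation}
Thus $f$ is determined by its zeros and one complex number.

A \emph{state} is a pair $\ba=((x_j)_{j\in\mathbb Z},g)$, where $(x_j)$ is a
nondecreasing sequence in $[-\infty,\infty]$ with $x_j\to\pm\infty$ as
$j\to\pm\infty$, and $g\in\C$ satisfies $\sum_jq(x_j)\le-\Im g$. Infinite
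entries stand for absent particles. Each state defines a function $f\in\LP$
by (\ref{Nev}), and each $f$ comes from a state, unique up to a shift of
labels. On the set $\mE$ of states we use the metric
\begin{equation}\label{metric}
d(\ba,\tilde\ba)^2=\sum_j\big(U(x_j)-U(\tilde x_j)\big)^2+|g-\tilde g|^2,
\qquad U(x)=\frac{x}{\sqrt{1+x^2}},\quad U(\pm\infty)=\pm1.
\end{equation}
We will see that it induces the topology of coordinatewise convergence.
Consider the SDEs
\begin{equation}\label{sde}
dX_j=dB_j+\kappa\mu_j(\bA)\,dt,\qquad
dg=\sum_j\frac{dB_j}{(\ii-X_j)^2}+\Theta(\bA)\,dt
\end{equation}
for $\bA(t)=((X_j(t))_j,g(t))$, where
\begin{align*}
\mu_j(\ba)&=\frac{f''(x_j)}{2f'(x_j)}
=\Re g+x_j\Im g+2x_jq(x_j)+\sum_{k\ne j}\frac{(1+x_j^2)q(x_k)}{x_j-x_k},\\
\Theta(\ba)&=-\kappa\,g\,G_f'(\ii)+\frac{1-\kappa}2\,G_f''(\ii).
\end{align*}
The series in $\mu_j$ converges absolutely. A \emph{solution} on $[0,T]$ is
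a continuous $\mE$-valued process, adapted to a filtration in which the
$B_j$ are independent Brownian motions, with the following properties.
Infinite coordinates are constant and finite ones stay finite;
$1/(X_{j+1}-X_j)$ is integrable on $[0,T]$ when both coordinates are finite;
and (\ref{sde}) holds for $g$ and the finite coordinates.

\begin{theorem}\label{thm:sde}
Let $\beta>0$, let $\ba\in\mE$ define $f\in\LP$, and let $T<T_f$.
\begin{enumerate}
\item[\rm(i)] The system (\ref{sde}) has a strong solution $\bA$ on $[0,T]$
with $\bA(0)=\ba$, and it is pathwise unique. If $\beta\ge1$, then almost
surely no two particles collide at a positive time.
\item[\rm(ii)] If $\ba_n\to\ba$, the solutions $\bA_n$ started from $\ba_n$
and driven by the same Brownian motions satisfy
$\sup_{t\le T}d(\bA_n(t),\bA(t))\to0$ in probability.
\item[\rm(iii)] The functions $f_t$ defined by $\bA(t)$, $t<T_f$, form a
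strong Markov process in $\LP$, and
$\gamma_{f_t}=\gamma_f/(1-\kappa\gamma_ft)$. In particular, if $T_f<\infty$,
then $|g(t)|\to\infty$ as $t\uparrow T_f$.
\end{enumerate}
\end{theorem}

Let $\PP_f$ be the law of $\Xi(t)=\xi_{f_t}$. If $f$ is a polynomial, then
$\PP_f=\PP_{\xi_f}$. By (ii),
\begin{equation}\label{weak}
f_n\to f\text{ in }\LP\quad\Longrightarrow\quad
\PP_{f_n}\to\PP_f\text{ weakly on }\mathrm C([0,T]\to\mM),\quad T<T_f.
\end{equation}

We turn to the CBM representation of $\PP_f$. For $0\le s\le T$ and $R>0$,
let $\cF(s,R)$ be the $\sigma$-field generated by
$\langle\varphi,\Xi(t)\rangle$, where $s\le t\le T$ and $\varphi$ is
continuous with compact support in $(-R,R)$. We call $F$
\emph{$(s,R)$-local} if it is $\cF(s,R)$-measurable and, for some
$C_F,\lambda\ge0$,
\begin{equation}\label{growth}
|F(\Xi)|\le C_F\exp\Big\{\lambda\sup_{s\le t\le T}\Xi\big(t,(-R,R)\big)\Big\}.
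\end{equation}
This covers bounded $\cF(s,R)$-measurable functionals, as well as polynomials
and exponentials of linear statistics. Put
\[
\Delta F(V_1,\dots,V_p)=\sum_{I\subset\{1,\dots,p\}}(-1)^{p-\sharp I}F(V_I).
\]
A sequence $L_n\to\infty$ is \emph{admissible} for $f$ if
$\liminf_nL_n^{-2}\log|f(\pm L_n)|\ge-\gamma_f/2$ for both signs. Every
$f\in\LP$ has an admissible sequence (Lemma \ref{lem:entire}).
Our main theorem is as follows.

\begin{theorem}\label{thm:cbm}
Let $\beta=2$, $f\in\LP$, $0<T<T_f$ and $R>0$.
\begin{enumerate}
\item[\rm(i)] Suppose that the zeros $u_j$ of $f$ are simple. Let $(L_n)$ be
admissible and $J_n=\{j:|u_j|<L_n\}$. For every $(0,R)$-local $F$,
\begin{equation}\label{cbm1}
\EE_f[F(\Xi)]=\lim_{n\to\infty}\bE_{\mathbf u}\Big[F(V_{J_n})
\det_{j,k\in J_n}\big[\Phi_f^{u_j}(Z_k(T))\big]\Big].
\end{equation}
The convergence is uniform over all such $F$ with given $C_F$ and $\lambda$.
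\item[\rm(ii)] Let the zeros have arbitrary multiplicities, and let
$0<s\le T$. For small $\delta>0$, let $\Gamma$ be the positively oriented
boundary of $\{|\Im v|\le\delta(1+|\Re v|)\}$, and put
\[
\Psi_f^s(x,z)=\frac1{2\pi\ii}\int_\Gamma e^{vx/s-v^2/(2s)}\,
\frac{f(z)-f(v)}{(z-v)f(v)}\,dv .
\]
For every $(s,R)$-local $F$,
\begin{equation}\label{cbm2}
\EE_f[F(\Xi)]=\sum_{p=0}^\infty\frac1{p!}\,
\bE_{\mathbf 0}\Big[\Delta F(V_1,\dots,V_p)
\det_{1\le j,k\le p}\big[\Psi_f^s(V_j(s),Z_k(T))\big]\Big].
\end{equation}
Here all CBMs start at the origin, and the series converges absolutely.
\end{enumerate}
\end{theorem}

Some locality is needed: if $f$ has infinitely many zeros and
$F=\one(\Xi(T,\R)=\infty)$, the two sides of (\ref{cbm1}) are $1$ and $0$.
The restriction $s>0$ is needed at a multiple zero, because independent
Brownian motions started at one point meet at arbitrarily small positive
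times, whereas the Dyson particles do not. By continuity of paths,
(\ref{cbm2}) still determines $\PP_f$.

The representation strengthens (\ref{weak}) in the following way.

\begin{corollary}\label{cor:tv}
Let $\beta=2$, $f_n\to f$ in $\LP$ and $\gamma_{f_n}\to\gamma_f$; the last
condition is automatic if $\gamma_f=0$. Then $\PP_{f_n}\to\PP_f$ in total
variation on $\cF(s,R)$, for all $0<s\le T<T_f$ and $R>0$.
\end{corollary}

Finally, there are no other limits of finite systems.

\begin{theorem}\label{thm:converse}
Let $\beta>0$. Let $\xi_n$ be finite configurations converging vaguely to
$\xi\ne0$, and let $f_n\in\LP$ be the polynomial with zeros $\xi_n$. Then
$\PP_{\xi_n}$ converges weakly on $\mathrm C([0,T]\to\mM)$ for some $T>0$ if
and only if $f_n$ converges in $\LP$. In particular, $\xi$ is the initial
configuration of such a limit if and only if $\int\xi(dx)/(1+x^2)<\infty$.
\end{theorem}

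The main new ingredient is Lemma \ref{lem:pair}. It shows that the
interaction is one-sided Lipschitz in the metric (\ref{metric}), with a
constant that does not involve the gaps between particles. It is a weighted
counterpart of the Euclidean monotonicity used in \cite{CL97}. Several other
tools are borrowed. The Burgers-type equation for the Stieltjes transform is
classical \cite{RS93} and was used for infinite systems in \cite{HZ24,AL26a}.
For estimates along its characteristics see \cite{HL19}. The transformation
(\ref{appell}), and bounds of the type in Lemma \ref{lem:entire}(i), appear
in \cite{AL26a}. The reflection argument and the reduction of determinants
in Section 3 come from \cite{KT13}.

Section 2 proves Theorem \ref{thm:sde}, Section 3 proves Theorem
\ref{thm:cbm} and Corollary \ref{cor:tv}, and Section 4 proves Theorem
\ref{thm:converse}.

\section{Proof of Theorem \ref{thm:sde}}

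We begin with the topology of $\mE$. Since $1-|U|\le1-U^2=q$, every state
satisfies
\begin{equation}\label{tails}
\sum_{|j|>m}(1-|U(x_j)|)^2\le|g|\sup_{|j|>m}q(x_j),\qquad
\sum_{|x_j|>M}q(x_j)^{3/2}\le\frac{|g|}M .
\end{equation}
By the first bound and the ordering, $d$ is finite and convergence in $d$ is
coordinatewise convergence. By Fatou's lemma, $\mE$ is complete and
$\gamma_f$ is upper semicontinuous. The $j$th term of the series in
(\ref{Nev}) is $O(q(x_j)^{3/2})$ for large $|x_j|$, locally uniformly in $z$.
Integrating (\ref{Nev}) and using the second bound, we see that
$\ba\mapsto f$ is continuous. Conversely, suppose that
\begin{equation}\label{crit}
\xi_{f_n}\to\xi_f\text{ vaguely},\qquad G_{f_n}(\ii)\to G_f(\ii).
\end{equation}
If we label all zeros starting from a fixed real point where $f\ne0$, the
resulting states converge coordinatewise. Hence, by Hurwitz's theorem,
(\ref{crit}) is equivalent to $f_n\to f$, and (\ref{weak}) follows from
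part (ii) of the theorem.

For $\Im z>0$ we have $|\Im G_f(z)|/\Im z=\gamma_f+\sum_j|z-x_j|^{-2}$.
Therefore
\begin{equation}\label{derivs}
\max\Big\{|G_f'(z)|,\ \tfrac12\Im z\,|G_f''(z)|,\
(\Im z)^2\sum_j|z-x_j|^{-4}\Big\}\le\frac{|\Im G_f(z)|}{\Im z}.
\end{equation}
We also note that
\begin{equation}\label{ati}
G_f'(\ii)=\Im g+2\ii\sum_j\frac{q(x_j)}{\ii-x_j},\qquad
G_f''(\ii)=\sum_j\frac2{(\ii-x_j)^3}.
\end{equation}

Call a state \emph{finite} if it has finitely many particles, so that
$f(z)=P(z)e^{bz-\gamma z^2/2}$ with a polynomial $P$. Put
$r_t=1-\kappa\gamma t$. Let $\hat X$ solve (\ref{dyson}) from the zeros of
$P$, driven by the Brownian motions defined by
$\hat B_j(t/r_t)=\int_0^tr_{t'}^{-1}dB_j(t')$. For $t<T_f$ the process
\begin{equation}\label{appell}
X_j(t)=r_t\hat X_j(t/r_t)+\kappa bt
\end{equation}
is the unique solution of
\begin{equation}\label{finite}
dX_j=dB_j+\kappa\Big\{\sum_{k\ne j}\frac1{X_j-X_k}
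+\frac{b-\gamma X_j}{r_t}\Big\}dt .
\end{equation}
For $G_t(z)=\sum_j(z-X_j(t))^{-1}+(b-\gamma z)/r_t$, It\^o's formula and
symmetrization of the double sum give
\begin{equation}\label{burgers}
dG_t(z)=\sum_j\frac{dB_j}{(z-X_j)^2}
+\Big\{-\kappa G_t(z)G_t'(z)+\frac{1-\kappa}2G_t''(z)\Big\}dt .
\end{equation}
So $((X_j(t))_j,G_t(\ii))$ solves (\ref{sde}). We call it a
\emph{finite solution}.

For an arbitrary solution, only finitely many particles visit a given compact
set during $[0,T]$. Let $\varphi\in\mathrm C_0^\infty(\R)$ and
$\psi=\varphi'/q^2$. Then
\begin{equation}\label{linear}
d\langle\varphi,\Xi\rangle=\sum_j\varphi'(X_j)\,dB_j+\Lambda\varphi(\bA)\,dt,
\end{equation}
where
\begin{align}
\Lambda\varphi(\ba)={}&\sum_j\Big\{\tfrac12\varphi''(x_j)
+\kappa\varphi'(x_j)\big(\Re g+x_j\Im g+2x_jq(x_j)\big)\Big\}\notag\\
&+\kappa\sum_{j<k}q(x_j)q(x_k)\frac{\psi(x_j)-\psi(x_k)}{x_j-x_k},
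\label{gen}
\end{align}
and the quotient means $\psi'(x_j)$ if $x_j=x_k$. Formula (\ref{linear})
extends to smooth $\varphi$ with $\varphi^{(l)}(x)=O(|x|^{-4-l})$,
$l=0,1,2$. Indeed, a smooth cutoff at scale $M$ changes $\psi'$ by
$O(M^{-2})$ uniformly, and changes the $j$th term of each single sum by
$O(M^{-2}q(x_j))$, as long as $g$ is bounded.

Define
\[
H(x,y)=\frac{q(x)^{1/2}q(y)}{x-y},
\]
with $H=0$ if either argument is infinite. Since $U'=q^{3/2}$, the
coordinates $u_j=U(X_j)$ of a solution satisfy
\begin{gather}
du_j=(1-u_j^2)^{3/2}dB_j+\Big\{\nu(u_j,g)
+\kappa\sum_{k\ne j}H(X_j,X_k)\Big\}dt,\label{usde}\\
\nu(u,g)=(2\kappa-\tfrac32)u(1-u^2)^2+\kappa(1-u^2)^{3/2}\Re g
+\kappa u(1-u^2)\Im g.\notag
\end{gather}
This holds trivially for infinite coordinates.

\begin{lemma}\label{lem:pair}
Let $x\le y$ and $\tilde x\le\tilde y$ belong to $[-\infty,\infty]$, with
equality allowed only for infinite values. Put $e=U(x)-U(\tilde x)$,
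$e'=U(y)-U(\tilde y)$, and
\[
\bar q=\frac{q(x)+q(\tilde x)}2+\frac{e^2}6,\qquad
\bar q'=\frac{q(y)+q(\tilde y)}2+\frac{e'^2}6 .
\]
Then
\begin{equation}\label{pair}
e\{H(x,y)-H(\tilde x,\tilde y)\}+e'\{H(y,x)-H(\tilde y,\tilde x)\}
\le\tfrac52\big(e^2\bar q'+e'^2\bar q\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $|H(x,y)|\le1/|x-y|$, a pair with an infinite entry can be approximated
by finite pairs whose gap tends to infinity. So assume that all four points
are finite. Join $(\tilde x,\tilde y)$ to $(x,y)$ by the path, parametrized by
$[0,1]$, which is affine in the coordinates $(U(x),U(y))$. It avoids the
diagonal. As $q=1-U^2$, the averages of $q$ along its two components are
$\bar q$ and $\bar q'$. It suffices to show that at each point $(x,y)$ of the
path, the derivative $Q$ of $eH(x,y)+e'H(y,x)$ is at most
$\frac52(\zeta^2+\zeta'^2)$, where $\zeta=e\,q(y)^{1/2}$ and
$\zeta'=e'q(x)^{1/2}$.

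Direct differentiation gives
\[
\frac{\partial_xH(x,y)}{U'(x)}
=-q(y)\Big\{\frac{1+x^2}{(x-y)^2}+\frac x{x-y}\Big\},\qquad
\frac{\partial_yH(x,y)}{U'(y)}
=\sqrt{q(x)q(y)}\Big\{\frac{1+y^2}{(x-y)^2}-\frac{2y}{x-y}\Big\}.
\]
Put
\[
\sigma=\frac12+\frac{2+x^2+y^2}{2(x-y)^2},\qquad r=\frac{x+y}{x-y}.
\]
The first brace equals $\sigma+r$, and it becomes $\sigma-r$ when $x$ and $y$
are exchanged. The second brace and its image under this exchange add up to
$2\sigma+1$. Hence
\begin{align*}
Q&=-(\sigma+r)\zeta^2-(\sigma-r)\zeta'^2+(2\sigma+1)\zeta\zeta'\\
&=-\sigma(\zeta-\zeta')^2-r(\zeta-\zeta')(\zeta+\zeta')+\zeta\zeta'.
\end{align*}
Since $\sigma\ge r^2/4$, completing the square gives
$Q\le(\zeta+\zeta')^2+\zeta\zeta'\le\frac52(\zeta^2+\zeta'^2)$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\bA$ be any solution and $\tilde\bA$ a finite solution on $[0,T]$,
driven by the same Brownian motions and started from $\ba$ and $\tilde\ba$.
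For $K\ge1$ and $0<\eta\le1$,
\[
\PP\Big[\sup_{t\le T}d(\bA(t),\tilde\bA(t))>\eta,\
\sup_{t\le T}\max\{|g(t)|,|\tilde g(t)|\}\le K\Big]
\le\frac{e^{C_KT}}{\eta^2}\,d(\ba,\tilde\ba)^2,
\]
where $C_K$ depends only on $K$ and $\beta$.
\end{lemma}

\begin{proof}
Put $e_j=u_j-\tilde u_j$ and $D=\sum_je_j^2+|g-\tilde g|^2$. We first justify
It\^o's formula for $D$. Choose a smooth $\varphi$ with $\varphi=(1-|U|)^2$
outside $(-1,1)$, and $m$ so large that $\tilde X_{\pm m}=\pm\infty$. As long
as $X_m\ge1$ and $X_{-m}\le-1$,
\[
\sum_je_j^2=\langle\varphi,\Xi\rangle+\sum_{|j|\le m}\{e_j^2-\varphi(X_j)\}.
\]
Almost surely this holds on all of $[0,T]$ for large $m$. Apply
(\ref{linear}) to the first term and It\^o's formula to the finite sum. It
follows that $D$ is a continuous semimartingale whose drift is obtained
termwise from (\ref{usde}), provided that the two interaction terms of each
pair are added before summing. Thus the drift is
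\begin{align*}
&2\kappa\sum_{j<k}I_{jk}+2\sum_je_j\{\nu(u_j,g)-\nu(\tilde u_j,\tilde g)\}
+2\Re\big[\overline{(g-\tilde g)}\{\Theta(\bA)-\Theta(\tilde\bA)\}\big]\\
&\quad+\sum_j\big|(1-u_j^2)^{3/2}-(1-\tilde u_j^2)^{3/2}\big|^2
+\sum_j\big|(\ii-X_j)^{-2}-(\ii-\tilde X_j)^{-2}\big|^2,
\end{align*}
where $I_{jk}$ is the left side of (\ref{pair}) for the labels $j,k$.

Suppose that $D\le1$ and $|g|,|\tilde g|\le K$. The numbers
$\bar q_j=(q(X_j)+q(\tilde X_j))/2+e_j^2/6$ then have sum at most $K+1$.
At almost every time the particles in each system are distinct, and Lemma
\ref{lem:pair} gives $\sum_{j<k}I_{jk}\le\frac52(K+1)D$. Next,
\[
|\nu(u,g)-\nu(\tilde u,\tilde g)|\le C_K|u-\tilde u|+C(1-u^2)|g-\tilde g|,
\]
so the second term is at most $C_KD$ by the Cauchy--Schwarz inequality.
The summands in (\ref{ati}) have $x$-derivatives $O(q^2)$, hence
$u$-derivatives $O(q^{1/2})$. Together with (\ref{derivs}), this yields
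\begin{equation}\label{theta}
|\Theta(\bA)-\Theta(\tilde\bA)|
\le C_K\Big(|g-\tilde g|+\sum_j|e_j|\bar q_j^{1/2}\Big)\le C_KD^{1/2}.
\end{equation}
Finally, $(1-u^2)^{3/2}$ and $(\ii-x)^{-2}$ are Lipschitz functions of
$u=U(x)$, so the last two sums are at most $CD$.

Consequently $e^{-C_Kt}D(t)$, stopped when $D\ge\eta^2$ or
$\max\{|g|,|\tilde g|\}>K$, is a nonnegative supermartingale. The maximal
inequality proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $\ba$, $f$, $T$ be as in Theorem \ref{thm:sde}, and let $\varepsilon>0$.
There are $K$ and an open neighborhood $\mathcal N$ of $\ba$ such that every
finite solution started in $\mathcal N$ is defined on $[0,T]$ and satisfies
$\PP[\sup_{t\le T}|g(t)|>K]\le\varepsilon$.
\end{lemma}

\begin{proof}
The first assertion follows from the upper semicontinuity of $\gamma_f$.
By (\ref{LP}) and dominated convergence,
\begin{equation}\label{sector}
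G_f(z)/z\to-\gamma_f\quad\text{as }z\to\infty
\text{ with }\Im z/|z|\text{ bounded away from }0 .
\end{equation}
Put $\delta=(1-\kappa\gamma_fT)/2$. Take $y$ large, and then $\mathcal N$
small, depending on $y$. For a finite solution started in $\mathcal N$, set
\[
w=G_0(\ii y),\qquad z_t=\ii y+\kappa tw,\qquad N_t=G_t(z_t)-w .
\]
By (\ref{sector}), $|w|\le Cy$ and $\Im z_t\ge\delta y$ for $t\le T$. Here
and below $C$ is independent of $y$. From (\ref{burgers}),
\[
dN_t=\sum_j\frac{dB_j}{(z_t-X_j)^2}
+\Big\{-\kappa G_t'(z_t)N_t+\frac{1-\kappa}2G_t''(z_t)\Big\}dt,\qquad N_0=0 .
\]
Until $|N_t|$ reaches $1$, (\ref{derivs}) gives $|G_t'(z_t)|\le C$,
$|G_t''(z_t)|\le C/y$ and $\sum_j|z_t-X_j|^{-4}\le C/y^2$. By the
inequalities of Gronwall and Doob,
\begin{equation}\label{char}
\PP\Big[\sup_{t\le T}|G_t(z_t)-w|>1\Big]\le\frac C{y^2}.
\end{equation}
Outside this event $|G_t(z_t)|\le Cy$. Integrating $|G_t'|\le|G_t|/\Im z$
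along the segment from $z_t$ to $\ii$, we obtain $|g(t)|\le K(y)$ for all
$t\le T$. It remains to choose $y$ with $C/y^2\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sde}]
\emph{Step 1: construction and uniqueness.}
Define $\ba^n$ by keeping $g$ and the $x_j$ with $|j|\le n$, and replacing
$x_j$ by $\pm\infty$ for $\pm j>n$. These are finite states and
$\ba^n\to\ba$. By Lemmas \ref{lem:stab} and \ref{lem:bound}, the finite
solutions $\bA^n$ are Cauchy in probability in $\mathrm C([0,T]\to\mE)$.
Their limit $\bA$ is adapted to the Brownian filtration. The coefficients in
the equation for $g$ are locally Lipschitz, by (\ref{theta}) and the sentence
following it, so this equation passes to the limit. By the same two lemmas,
\emph{every} solution started from $\ba$ is the limit of $\bA^n$, because its
coordinate $g$ is almost surely bounded on $[0,T]$. This proves pathwise
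uniqueness.

\emph{Step 2: particles stay finite.}
Infinite coordinates of $\bA$ are constant by construction. Let $x_m$ be
finite, and put $\varphi(x)=(x+\sqrt{1+x^2})^2$ and $\psi=\varphi'/q^2$. Then
\[
\varphi'=2\varphi q^{1/2},\qquad|\varphi''|\le6\varphi,\qquad
\psi'\le10\varphi/q,
\]
and $\varphi/q$ is increasing. Consider $S=\sum_{j\le m}\varphi(X_j^n)$ for
$n\ge|m|$. Its initial value is bounded in $n$, since $\varphi\le q$ on
$(-\infty,0]$. In the drift of $S$, the pairs $j\le m<k$ contribute
nonpositive terms. A pair $j<k\le m$ contributes the corresponding term of
(\ref{gen}), which is at most $10\kappa q(X_j^n)\varphi(X_k^n)$ by the mean
value theorem. Thus the drift is at most $C(1+|g^n|)S$. By the maximal
inequality and Lemma \ref{lem:bound}, $\sup_{t\le T}S$ is tight in $n$. Hence
$\sup_{t\le T}X_m(t)<\infty$ almost surely. The lower bound follows by
reflection.

\emph{Step 3: the particle equations.}
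Let $J$ be a finite interval of labels of particles. For $j\in J$ put
\[
\mu_j^J=\Re g+x_j\Im g+\sum_{k\in J}(x_j+x_k)q(x_k)
+\sum_{k\notin J}\frac{(1+x_j^2)q(x_k)}{x_j-x_k},
\]
so that $\mu_j=\mu_j^J+\sum_{k\in J\setminus\{j\}}(x_j-x_k)^{-1}$. The
function $\mu_j^J$ is continuous on the open set of states where the
coordinates in $J$ are finite and at distance $\ell>0$ from all the others.
Fix a rational $r\in[0,T)$ and an integer $K$. Let $\sigma$ be the minimum of
$T$ and the first time $t\ge r$ at which one of $|g|$, $\max_{j\in J}|X_j|$,
$1/\ell$ is at least $K$. By Girsanov's theorem the processes
\[
B_j(t)-B_j(r)+\kappa\int_r^{t\wedge\sigma}\mu_j^J(\bA(t'))\,dt',
\qquad t\ge r,\quad j\in J,
\]
are independent Brownian motions under an equivalent measure. Let $Y$ be the
solution of (\ref{dyson}) which they drive, with $Y(r)=X_J(r)$. The drift in
(\ref{dyson}) is the gradient of a concave function on the Weyl chamber.
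Hence, in the Euclidean norm,
\[
|X_J^n(t)-Y(t)|\le|X_J^n(r)-X_J(r)|
+\kappa\int_r^t|\mu^J(\bA^n)-\mu^J(\bA)|\,dt',\qquad r\le t\le\sigma .
\]
The right side tends to zero in probability, so $X_J=Y$ on $[r,\sigma]$.
On this interval the particles in $J$ therefore satisfy (\ref{sde}), their
inverse gaps are integrable, and for $\beta\ge1$ they do not collide in
$(r,\sigma]$.

Almost surely this holds for all of the countably many triples $(J,r,K)$.
Given a particle $j$ and a time $t$, take $J=\{k:X_k(t)=X_j(t)\}$. By
continuity, $r$ and $K$ can be chosen so that $[r,\sigma]$ is a neighborhood
of $t$ in $[0,T]$. Compactness of $[0,T]$ completes the proof of (i).

\emph{Step 4: proof of (ii) and (iii).}
By truncation, the bound of Lemma \ref{lem:bound} extends to all solutions
started in $\mathcal N$. Comparing both $\bA_n$ and $\bA$ with the finite
solution $\bA^m$, we get for large $m$
\[
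\limsup_{n\to\infty}\PP\Big[\sup_{t\le T}d(\bA_n(t),\bA(t))>2\eta\Big]
\le3\varepsilon+\frac{2e^{C_KT}}{\eta^2}d(\ba,\ba^m)^2 .
\]
Letting $m\to\infty$ and then $\varepsilon\to0$ proves (ii).

The estimate (\ref{char}) also passes to the limit, with $G_t=G_{f_t}$ and
$w=G_f(\ii y)$. By the Borel--Cantelli lemma, almost surely
$\sup_{t\le T}|G_t(z_t)-w|\le1$ for all large integers $y$. Apply
(\ref{sector}) to $f_t$ and to $f$:
\[
-\gamma_{f_t}=\lim_{y\to\infty}\frac{w}{\ii y+\kappa tw}
=-\frac{\gamma_f}{1-\kappa\gamma_ft}.
\]
In particular $T_{f_t}=T_f-t$, and $|g(t)|\ge\gamma_{f_t}$ gives the
explosion. After a stopping time $\tau<T_f$, the process solves (\ref{sde})
with the shifted Brownian motions, which are independent of the past. By
pathwise uniqueness it is the strong solution started from $\bA(\tau)$, whose
law is continuous in the initial state by (ii). This is the strong Markov
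property of $\bA$. It passes to $f_t$ because (\ref{sde}) is invariant under
shifts of labels.
\end{proof}

\section{Proofs of Theorem \ref{thm:cbm} and Corollary \ref{cor:tv}}

In this section $\beta=2$ and $\gamma=\gamma_f$. We fix
$\gamma<\theta<\theta'<1/T$. When zeros cluster, the individual functions
$\Phi_f^u$ can be arbitrarily large. We will therefore sum them by a contour
integral before estimating. The required bounds on $f$ are these.

\begin{lemma}\label{lem:entire}
{\rm(i)} Let $f_n\to f$ in $\LP$, $\gamma_{f_n}\to\gamma$, and $\delta>0$.
There is $C$ such that, for all large $n$,
\[
\sup_{|\zeta-z|\le2}|f_n(\zeta)|\le Ce^{\theta|z|^2/2}\quad(z\in\C),\qquad
\frac1{|f_n(v)|}\le Ce^{\theta|v|^2/2}\quad(|\Im v|\ge\delta(1+|\Re v|)).
\]
The same bounds hold for $f$.

{\rm(ii)} Admissible sequences for $f$ exist. For any such sequence and all
large $n$, we have $1/|f(v)|\le e^{\theta|v|^2/2}$ on the lines
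$\Re v=\pm L_n$.
\end{lemma}

\begin{proof}
(i) By (\ref{Nev}), $\langle q,\xi_{f_n}\rangle\to\langle q,\xi_f\rangle$.
Given $\varepsilon>0$, we can therefore choose $M\ge2$, with $f(\pm M)\ne0$,
so that the zeros of $f_n$ satisfy $\sum_{|x|>M}x^{-2}<\varepsilon$ for all
large $n$. Write
\[
f_n(z)=c_ne^{b_nz-\gamma_{f_n}z^2/2}\prod_{|x|\le M}(z-x)
\prod_{|x|>M}(1-z/x)e^{z/x}.
\]
The first product has bounded degree. The numbers $b_n$, $c_n$ and $1/c_n$
are bounded, since $G_{f_n}(\ii)$ is bounded and $f_n(\ii)=1$. We have
$\log|(1-w)e^w|\le|w|^2/2$ for all $w$, and
$\log|(1-w)e^w|\ge-C_\delta|w|^2$ when $|\Im w|\ge\delta|\Re w|$. Both bounds
follow on taking $\varepsilon$ small.

(ii) Let $k(t)=\max\{0,-\log|(1-t)e^t|\}$ for real $t$. Then
$\int_{-r}^rk(t)\,dt\le C\min\{r^3,r^2\}$. Summing over the nonzero zeros $x$
of $f$, we get
\[
\frac1{M^3}\int_{-2M}^{2M}\sum_xk(y/x)\,dy
\le C\sum_x\min\Big\{\frac1{x^2},\frac1{M|x|}\Big\}\longrightarrow0
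\qquad(M\to\infty).
\]
So there is $L\in[M,2M]$ with $\sum_x\{k(L/x)+k(-L/x)\}=o(M^2)$, and
(\ref{LP}) gives $\log|f(\pm L)|\ge-\gamma L^2/2-o(L^2)$. The last assertion
holds because $|f(v)|\ge|f(\Re v)|$, as one checks factor by factor in
(\ref{LP}).
\end{proof}

Next we allow an exponential factor in (\ref{KT}).

\begin{lemma}\label{lem:finite}
If $f\in\LP$ has finitely many zeros, all simple, and $T<T_f$, then
(\ref{KT}) holds with $\EE_f$ on the left side.
\end{lemma}

\begin{proof}
Write $f=PE$ with $E(z)=e^{bz-\gamma z^2/2}$, let $u_1<\dots<u_n$ be the
zeros, and put $h(\mathbf z)=\prod_{j<k}(z_k-z_j)$. The $\Phi_P^{u_j}$ are
the Lagrange interpolation polynomials, so
\[
\det\big[\Phi_f^{u_j}(z_k)\big]
=\frac{h(\mathbf z)\prod_kE(z_k)}{h(\mathbf u)\prod_kE(u_k)}.
\]
With $r_t=1-\gamma t$, Gaussian integration and row operations in the
Vandermonde determinant give
\begin{align*}
\mathcal H(t,\mathbf x)&:=\bE\Big[h(\mathbf x+\ii\mathbf W(t))
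\prod_kE(x_k+\ii W_k(t))\Big]\\
&\phantom{:}=r_t^{-n^2/2}h(\mathbf x)\prod_k
\exp\frac{bx_k-\gamma x_k^2/2-b^2t/2}{r_t}.
\end{align*}
Since $\gamma T<1$, the process $h(\mathbf Z)\prod_kE(Z_k)$ is a martingale
on $[0,T]$. Hence so is $M_t=\mathcal H(t,\mathbf V(t))/\mathcal H(0,\mathbf u)$,
and the right side of (\ref{KT}) equals $\bE_{\mathbf u}[F(V_J)M_T]$.

Let $\sigma$ be the first collision time of the $V_j$. On $\{\sigma\le T\}$,
exchange the two colliding paths after time $\sigma$. This preserves the
Wiener measure and $F(V_J)$, and reverses the sign of $M_T$. So this event
contributes nothing. The remaining weight
$\one(\sigma>T)M_T=M_{T\wedge\sigma}$ is a probability density. By Girsanov's
theorem it gives $\mathbf V$ the drift $\nabla\log\mathcal H$, which is the
drift in (\ref{finite}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cbm}]
We treat the two parts together, with $s=0$ in case (i).

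\emph{Step 1: complex starting points.}
For a path $Z=V+\ii W$ let $\tau=\inf\{t\ge s:|V(t)|\le R\}$. Call an
integrable functional $\Upsilon(Z)$ a \emph{test functional} if it vanishes
on $\{\tau>T\}$ and depends only on $\tau$, $(V(t))_{t\ge\tau}$ and $W$. We
define a region $\Omega$, a finite measure $\mathbf Q$ on paths, and densities
$\rho(v,Z)$, analytic in $v\in\Omega$, such that
\begin{equation}\label{density}
\bE_u[\Upsilon]=\int\rho(u,Z)\Upsilon(Z)\,\mathbf Q(dZ)
\end{equation}
for every test functional, whenever $u\in\Omega\cap\R$ or $f(u)=0$.

In case (ii), let $\Omega=\{|\Im v|\le\delta(1+|\Re v|)\}$, let $\mathbf Q$
be $\bP_0$ restricted to $\{\tau\le T\}$, and put
$\rho(v,Z)=e^{vV(s)/s-v^2/(2s)}$. Then (\ref{density}) is the Markov property
at time $s$.

In case (i), choose $R'>R$ with $f(\pm R')\ne0$, and let $\Omega$ be the pair
of sectors $\{|\Im v|\le\delta(|\Re v|-R')\}$. Let $\mathbf Q$ be the
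restriction to $\{\tau\le T\}$ of $\bP_{R'}+\bP_{-R'}+\sum_u\bP_u$, where $u$
runs over the zeros in $(-R',R')$. For these zeros put
$\rho(u,Z)=\one(Z(0)=u)$. For $v\in\Omega$ with $\pm\Re v>0$ put
\[
\rho(v,Z)=\one(Z(0)=\pm R')\,\frac{k_{\pm v-R}(\tau)}{k_{R'-R}(\tau)},
\qquad k_a(t)=\frac{a\,e^{-a^2/(2t)}}{\sqrt{2\pi t^3}}.
\]
For $a>0$, $k_a$ is the density of the first passage time over distance $a$.
So (\ref{density}) is the strong Markov property at $\tau$.

In both cases, if $\delta$ is small enough,
\begin{equation}\label{gauss}
\int|\rho(v,Z)|\,e^{\theta'|Z(T)|^2/2}\,\mathbf Q(dZ)
\le Ce^{-\theta'|v|^2/2},\qquad v\in\Omega .
\end{equation}
To see this, condition on the path $V$ up to time $\tau$. This determines
$\rho$, and the conditional expectation of $e^{\theta'|Z(T)|^2/2}$ is bounded
because $|V(\tau)|\le R$ and $\theta'T<1$. The remaining integral
$\int|\rho|\,d\mathbf Q$ is at most
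\[
C\exp\Big\{-\frac{(1-\delta^2)(|\Re v|-R)^2}{2T}\Big\}\ \text{ in (i)},\qquad
2\exp\Big\{\frac{(\Im v)^2}{2s}-\frac{(|\Re v|-R)_+^2}{2T}\Big\}\ \text{ in (ii)}.
\]
Since $\theta'<1/T$, (\ref{gauss}) follows.

\emph{Step 2: a series of determinants.}
For a function $\Psi(Z,z)$ of a path and a complex number, continuous in $z$,
define
\begin{align*}
\|\Psi\|&=\int\sup_z\big\{|\Psi(Z,z)|e^{-\theta'|z|^2/2}\big\}\,
e^{\theta'|Z(T)|^2/2}\,\mathbf Q(dZ),\\
\cS(\Psi,F)&=\sum_{p\ge0}\frac1{p!}\int\Delta F(V_1,\dots,V_p)
\det_{1\le j,k\le p}\big[\Psi(Z_j,Z_k(T))\big]\prod_{j=1}^p\mathbf Q(dZ_j).
\end{align*}
By (\ref{growth}), $|\Delta F|\le C_F(1+e^\lambda)^p$. By Hadamard's
inequality, the integral of the modulus of the determinant is at most
$p^{p/2}\|\Psi\|^p$. Thus the series converges absolutely when
$\|\Psi\|<\infty$. Changing one row at a time, we obtain for
$\|\Psi\|,\|\Psi'\|\le K$
\begin{equation}\label{lip}
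|\cS(\Psi,F)-\cS(\Psi',F)|\le C_F\|\Psi-\Psi'\|
\sum_{p\ge1}\frac{(1+e^\lambda)^pp^{1+p/2}K^{p-1}}{p!},
\end{equation}
and the last sum is finite.

Let $(u_j)_{j\in J}$ be a finite set of simple zeros of $f$. We claim that
\begin{equation}\label{reduce}
\bE_{\mathbf u}\Big[F(V_J)\det_{j,k\in J}\big[\Phi_f^{u_j}(Z_k(T))\big]\Big]
=\cS(\Psi_{f,J},F),\qquad
\Psi_{f,J}(Z,z)=\sum_{j\in J}\rho(u_j,Z)\Phi_f^{u_j}(z).
\end{equation}
By M\"obius inversion, $F(V_J)=\sum_{I\subset J}\Delta F((V_j)_{j\in I})$.
The entries of the determinant are integrable by Lemma \ref{lem:entire}(i),
and the mean value property gives
$\bE_{\mathbf u}[\Phi_f^{u_j}(Z_k(T))]=\delta_{jk}$. In the term indexed by
$I$, averaging the columns $k\notin I$ therefore reduces the determinant to
its minor on $I$. So the left side of (\ref{reduce}) is
\[
\sum_{p\ge0}\frac1{p!}\sum_{v_1,\dots,v_p\in\{u_j:j\in J\}}
\bE_{\mathbf v}\Big[\Delta F(V_1,\dots,V_p)
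\det_{1\le j,k\le p}\big[\Phi_f^{v_j}(Z_k(T))\big]\Big];
\]
terms with a repeated $v_j$ vanish, as two rows coincide. Since $F$ is local,
the integrand is a test functional of each $Z_j$. Apply (\ref{density}) to
each $Z_j$, and move the sum over $v_j$ into the $j$th row. This proves
(\ref{reduce}).

\emph{Step 3: summation over the zeros.}
Put
\[
\phi_f(v,z)=\frac{f(z)-f(v)}{(z-v)f(v)}.
\]
As a function of $v$, it has poles only at zeros of $f$, and its residue at a
simple zero $u$ is $\Phi_f^u(z)$. Lemma \ref{lem:entire} gives
\begin{equation}\label{phi}
|\phi_f(v,z)|\le Ce^{\theta(|v|^2+|z|^2)/2},\qquad z\in\C,
\end{equation}
for $v\in\partial\Omega$, and for $\Re v=\pm L_n$ with $n$ large. Here we use
$|\phi_f|\le1+|f(z)/f(v)|$ if $|z-v|\ge1$, and Cauchy's estimate for $f'$
otherwise. In case (i) the lemma, with $\delta/2$, covers all but a compact
part of $\partial\Omega$, on which $f$ does not vanish. Define
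\[
\Psi_f(Z,z)=\frac1{2\pi\ii}\int_{\partial\Omega}\rho(v,Z)\phi_f(v,z)\,dv
+\sum_{u\notin\Omega:\,f(u)=0}\rho(u,Z)\Phi_f^u(z).
\]
The sum is finite in case (i). In case (ii) it is empty, and
$\cS(\Psi_f,F)$ is the right side of (\ref{cbm2}). By (\ref{gauss}) and
(\ref{phi}),
\begin{equation}\label{decay}
\|\rho(v,\cdot)\phi_f(v,\cdot)\|\le Ce^{-(\theta'-\theta)|v|^2/2}
\end{equation}
on $\partial\Omega$ and on $\Omega\cap\{\Re v=\pm L_n\}$. In particular
$\|\Psi_f\|<\infty$. If the zeros are simple, the residue theorem on
$\Omega\cap\{|\Re v|\le L_n\}$ and (\ref{decay}) give
\begin{equation}\label{sumconv}
\|\Psi_{f,J_n}-\Psi_f\|\to0 .
\end{equation}
In view of (\ref{lip}) and (\ref{reduce}), both parts of the theorem will
follow from
\begin{equation}\label{goal}
\EE_f[F(\Xi)]=\cS(\Psi_f,F).
\end{equation}

\emph{Step 4: proof of (\ref{goal}).}
Let $f_n\to f$ with $\gamma_{f_n}\to\gamma$. In case (i) assume also that
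$f_n$ has the same zeros as $f$ in $[-R',R']$. Then the same $\Omega$,
$\mathbf Q$ and $\rho$ serve for all large $n$, and (\ref{phi}) holds on
$\partial\Omega$ uniformly in $n$. For each $v\in\partial\Omega$, locally
uniform convergence and $\theta<\theta'$ give
\[
\sup_z|\phi_{f_n}(v,z)-\phi_f(v,z)|e^{-\theta'|z|^2/2}\to0 .
\]
The same is true of $\Phi_{f_n}^u-\Phi_f^u$ for the zeros $u\notin\Omega$.
By (\ref{decay}) and dominated convergence,
\begin{equation}\label{normconv}
\|\Psi_{f_n}-\Psi_f\|\to0 .
\end{equation}

Now obtain $f_n$ by truncating the product in (\ref{LP}), keeping $\gamma$,
and in case (ii) also splitting the multiple zeros slightly. Then
(\ref{goal}) holds for $f_n$ by Lemma \ref{lem:finite}, (\ref{reduce}) and
(\ref{sumconv}). By (\ref{weak}), (\ref{lip}) and (\ref{normconv}), it holds
for $f$ whenever $F$ is a bounded continuous function of finitely many
generators of $\cF(s,R)$. Both sides of (\ref{goal}) are linear in $F$ and
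continuous under bounded pointwise convergence. The monotone class theorem
extends the identity to all bounded $\cF(s,R)$-measurable $F$. If $F\ge0$
satisfies (\ref{growth}), apply it to $\min\{F,K\}$ and let $K\to\infty$,
using monotone convergence on the left and dominated convergence on the
right. Linearity gives the general case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
Apply (\ref{goal}), in case (ii), to $f_n$ and $f$. By (\ref{lip}) and
(\ref{normconv}), $\EE_{f_n}[F]\to\EE_f[F]$ uniformly over
$\cF(s,R)$-measurable $F$ with $|F|\le1$. If $\gamma_f=0$, upper
semicontinuity gives $\gamma_{f_n}\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}

Sufficiency is (\ref{weak}). The last assertion of the theorem follows from
the first and the Laguerre--P\'olya theorem. Suppose, then, that
$\PP_{\xi_n}$ converges on $\mathrm C([0,T]\to\mM)$.

\medskip\noindent
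\emph{Step 1: the sequence $\lambda_n=|G_{f_n}(\ii)|$ is bounded.}
Otherwise we may assume that $\lambda_n\to\infty$. Let $g$ and $\Xi$ refer to
the solution started from $f_n$, and put
\[
t_n=\lambda_n^{-1/2},\qquad
\sigma_n=t_n\wedge\inf\{t:|g(t)|\le\lambda_n/2\}.
\]
In this step $o(1)$ denotes an error whose supremum over the times in
$[0,\sigma_n]$ under consideration tends to zero in probability. Since
$\xi\ne0$, we can choose $\varphi\in\mathrm C_0^\infty(\R)$ with
$\langle\varphi',\xi\rangle=1$. Put $x_*=\langle x\varphi',\xi\rangle$.

By tightness, $\sup_{t\le T}\Xi(t,[-M,M])$ is bounded in probability for each
$M$, and $\langle\chi,\Xi(t)\rangle=\langle\chi,\xi\rangle+o(1)$ for each
continuous $\chi$ of compact support. As $M$ is arbitrary in (\ref{tails}),
\begin{equation}\label{small}
\sum_jq(X_j)^{3/2}=o(1)\,|g| .
\end{equation}
With $I=\operatorname{supp}\varphi$, the quotient in (\ref{gen}) has modulus
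at most
\[
C\big\{\one(x_j\in I)q(x_k)^{1/2}+\one(x_k\in I)q(x_j)^{1/2}\big\}.
\]
Hence (\ref{gen}), (\ref{ati}) and (\ref{small}) give
\[
\Lambda\varphi=\kappa(\Re g+x_*\Im g)+o(1)|g|,\qquad
\Theta/g=\kappa|\Im g|+o(1)|g| .
\]
Since $t_n\to0$, the martingale parts of $\langle\varphi,\Xi\rangle$ and
$\log g$ are $o(1)$, as is the It\^o correction for $\log g$. Therefore,
uniformly over the intervals $[r,t]\subset[0,\sigma_n]$ with
$\int_r^t|g|\le1$,
\begin{equation}\label{two}
\int_r^t(\Re g+x_*\Im g)=o(1),\qquad
\log g(t)-\log g(r)=\kappa\int_r^t|\Im g|+o(1).
\end{equation}

Divide $[0,\sigma_n]$ into consecutive intervals $I_0,I_1,\dots$ with
$\int_{I_k}|g|=1$, except that the last integral may be smaller. By the second
relation in (\ref{two}), on each $I_k$ the direction $g/|g|$ is constant up to
$o(1)$, and $\log|g|$ decreases by at most $o(1)$. On a complete interval, the
first relation then forces $|\Im g|/|g|=q(x_*)^{1/2}+o(1)$. So $\log|g|$
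increases across it by $2c+o(1)$, where $c=\kappa q(x_*)^{1/2}/2>0$. With
probability tending to one, we thus have $|g|\ge\frac34\lambda_ne^{ck}$ on
$I_k$ for every $k$. On this event $\sigma_n=t_n$, and
\[
\lambda_n^{-1/2}=\sum_k|I_k|\le\frac4{3\lambda_n}\sum_{k\ge0}e^{-ck}.
\]
This is impossible for large $n$.

\medskip\noindent
\emph{Step 2: the limit point is unique.}
By Step 1, Fatou's lemma and (\ref{crit}), every subsequence of $(f_n)$ has a
further subsequence converging to some $f\in\LP$ with $\xi_f=\xi$. By
(\ref{weak}), $\PP_f$ agrees with $\lim_n\PP_{\xi_n}$ on a short time
interval. It remains to show that the law $\PP_f$ on a short time interval
determines $f$.

If $\xi=m\delta_{x_0}$, then $f$ is a multiple of
$(z-x_0)^me^{bz-\gamma z^2/2}$. By (\ref{appell}), $\sum_jX_j(t)$ has
variance $mtr_t$ and mean $m(r_tx_0+\kappa bt)$. These determine $\gamma$
and $b$.

Otherwise $\xi$ has two distinct atoms. Let $\ba$ be a state for $f$, let
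$\varphi\in\mathrm C_0^\infty(\R)$, and let $\chi\in\mathrm C_0^\infty(\R)$
equal the identity near $0$. Until $|g(t)-g(0)|$ reaches $1$, the coefficients
of (\ref{linear}) and of the equation for $g$ are bounded. By the
Burkholder--Davis--Gundy inequality, this level is reached before time $t$
with probability $O(t^2)$. The function $\Lambda\varphi$ is continuous on
$\mE$, by (\ref{tails}) and the bound on the quotient in Step 1. It\^o's
formula therefore gives
\[
\lim_{t\downarrow0}\frac1t\,
\EE_f\big[\chi\big(\langle\varphi,\Xi(t)\rangle-\langle\varphi,\xi\rangle\big)\big]
=\Lambda\varphi(\ba).
\]
By (\ref{gen}), the law thus determines $\Re G_f(\ii)+x\Im G_f(\ii)$ at every
atom $x$ of $\xi$. Two atoms determine $G_f(\ii)$, and then (\ref{Nev})
determines $f$. \hfill$\Box$

\end{document}
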